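# Bahadur–Rao–Petrov asymptotics for random matrix products without proximality or invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove exact upper large deviation asymptotics for a product $G_n$ of i.i.d. real matrices under the same moment condition as in the scalar theorem. The matrices may be singular, and neither proximality nor strong irreducibility is required. The results follow from a local limit theorem for the whole matrix $G_n$, and they apply to $|G_nx|$, to every matrix norm and to the spectral radius. For strongly irreducible non-lattice laws, the spectral radius obeys the scalar Bahadur–Rao formula with constant exactly $1$.

## 1. Introduction

Let $M$ be the space of real $d\times d$ matrices, with the Euclidean operator norm. Let $g_1,g_2,\dots$ be i.i.d. with law $\mu\ne\delta_0$ on $M$, and let $G_n=g_n\cdots g_1$. Put
$$J=\{s>0:\mathbb E\|g_1\|^{s'}<\infty\text{ for some }s'>s\},\qquad \kappa(s)=\lim_n(\mathbb E\|G_n\|^s)^{1/n},\qquad \Lambda=\log\kappa .$$
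We assume $J\neq\emptyset$. Where the derivatives exist, write
$$q=\Lambda'(s),\quad \sigma_s^2=\Lambda''(s),\quad \Lambda^*(q)=sq-\Lambda(s),\quad \mathcal B_n(s)=\frac{e^{-n\Lambda^*(q)}}{s\sigma_s\sqrt{2\pi n}} .$$

### 1.1 Known results

Following Le Page [11], Guivarc'h [6] and Buraczewski–Mentemeier [3], Xiao, Grama and Liu [12] proved that
$$\mathbb P(\log|G_nx|\ge nq)\sim \bar r_s(x)\,\mathcal B_n(s),\tag{1.1}$$
also with a vanishing perturbation of $q$. Here $\bar r_s$ is an eigenfunction of the transfer operator. Their matrices are either invertible, strongly irreducible and proximal, or nonnegative, allowable and non-arithmetic with some strictly positive product. They also assume $\mathbb E\|g_1\|^{s+\alpha}\iota(g_1)^{-\alpha}<\infty$ for some $\alpha>0$, where $\iota(g)=\|g^{-1}\|^{-1}$ in the invertible case.

The closest later results are the following.

* The same authors obtained the analogue of (1.1) for matrix coefficients, uniformly in $s$, under the same assumptions on invertible matrices [13]. For positive matrices they treated coefficients and gave large deviation bounds for the spectral radius [14].
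* Hautecœur [9] proved quasi-compactness of the transfer operator and analyticity of $\Lambda$ for irreducible, proximal, possibly singular matrices.
* Grama, Quint and Xiao [5] proved a local limit theorem for $\log\|G_n\|$ at its typical value, which corresponds to $s=0$. They allow any norm and do not assume proximality. Their matrices are invertible, strongly irreducible and unbounded in $PGL_d(\mathbb R)$, with a two-sided moment condition.

To my knowledge, (1.1) has not been extended to general non-proximal or singular matrices. Nor were exact large deviation asymptotics known for the operator norm or the spectral radius, even in the invertible setting of [12].

### 1.2 New results

Let $S_n$ be the set of products of $n$ elements of $\operatorname{supp}\mu$, with $S_0=\{I\}$. Put
$$\Gamma=\bigcup_{n\ge0}S_n,\qquad T=\overline{\mathbb R_{>0}\Gamma}\subset M.$$
Consider the condition

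**(QM)** For all nonzero $A,B\in T$ there is $a\in\Gamma$ with $AaB\ne0$.

It holds if $\mu$ is *irreducible*, meaning that $\Gamma$ preserves no nonzero proper subspace. It also holds if $\mu$ is *primitive*, meaning that the matrices are nonnegative and $\Gamma$ contains a strictly positive matrix. As usual, *strongly irreducible* means that $\Gamma$ preserves no finite union of nonzero proper subspaces.

Let $r$ be the least rank of a nonzero element of $T$. The proximal case is $r=1$.

Let $D$ be the set of $y\in\mathbb R$ such that for every $\varepsilon>0$ there are $n$ and $a,b\in S_n$ with
$$b\ne0,\qquad \|a-e^yb\|\le\varepsilon\|b\|.$$
Call $\mu$ **non-lattice** if $D=\mathbb R$. For positive scalars this is the classical condition on $\log g_1$.

Our general hypothesis also allows reducible laws.

**(H$_s$)** There are $\Gamma$-invariant subspaces $V_0\subset V_1$ such that the law induced on $V_1/V_0$ satisfies (QM), is non-lattice, and has a strictly larger value of $\kappa(s)$ than the laws induced on $V_0$ and on $\mathbb R^d/V_1$.

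On the zero space we set $\kappa=0$. Thus a non-lattice law with (QM) satisfies (H$_s$) for every $s\in J$.

A **gauge** is a continuous function $N:M\to[0,\infty)$ with $N(\lambda A)=\lambda N(A)$ for $\lambda\ge0$. Examples are $|Ax|$, $|\langle x',Ax\rangle|$, any norm, and the spectral radius $\rho(A)$. Let $\mathcal F$ be the class of bounded continuous functions on $M$ that vanish near $0$. For $F\in\mathcal F$ put
$$F_s(A)=\int_{\mathbb R}e^{-sy}F(e^yA)\,dy,\qquad \Xi_{n,s}(u)=\exp\Big(-\frac{(u-nq)^2}{2n\sigma_s^2}\Big).$$

**Theorem A.** Suppose (H$_s$) holds for all $s$ in a compact set $K\subset J$. Then $\Lambda$ is analytic near $K$, and on $K$ we have $\sigma_s>0$ and $\mathbb E\|G_n\|^s\asymp\kappa(s)^n$. Moreover, as $n\to\infty$:

1. For $F\in\mathcal F$, uniformly in $s\in K$ and $u\in\mathbb R$,
$$\sigma_s\sqrt{2\pi n}\;\frac{e^{su}\,\mathbb EF(e^{-u}G_n)}{\kappa(s)^n}-\Xi_{n,s}(u)\frac{\mathbb EF_s(G_n)}{\kappa(s)^n}\longrightarrow0. \tag{1.2}$$
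2. For every gauge $N$,
$$\mathbb P\big(\log N(G_n)\ge nq\big)=\big(C_n(N,s)+o(1)\big)\mathcal B_n(s),\qquad C_n(N,s)=\frac{\mathbb E\,N(G_n)^s}{\kappa(s)^n}.\tag{1.3}$$
This is uniform in $s\in K$, and in $N$ in any family that is compact for uniform convergence on the unit sphere.

If $N$ is a norm, $C_n(N,s)$ is bounded away from $0$ and $\infty$. The same holds for $N(A)=|Ax|$ with $|x|=1$ when $\mu$ is irreducible (Lemma 1). Uniformity in $s$ includes Petrov's perturbation, since $q+l=\Lambda'(s')$ with $s'\to s$ as $l\to0$.

**Theorem B (constants).** Let $\mu$ be non-lattice, and either strongly irreducible or primitive. The following limits are locally uniform in $s\in J$.

1. $C_n(\rho,s)\to1$.
2. If $r=1$ and $N(-A)=N(A)$, then
$$C_n(N,s)\to\frac{\iint N(vw^{\mathsf T})^s\,\nu_s(dv)\,\nu_s^*(dw)}{\iint|\langle v,w\rangle|^s\,\nu_s(dv)\,\nu_s^*(dw)} .$$
Here $\nu_s,\nu_s^*$ are the probability eigenmeasures of §3 for $\mu$ and its transpose, and lines are represented by unit vectors.

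**Theorem C (the non-lattice condition).** Assume (QM).

1. If (1.2) holds for some $s\in J$ with $\sigma_s>0$ and all $F\in\mathcal F$, then $\mu$ is non-lattice.
2. $D$ is a closed group. It contains $2\log(\rho(a)/\rho(b))$ whenever $a,b\in S_n$ each have an algebraically simple, nonzero, strictly dominant eigenvalue.
3. If $\mu$ is carried by $GL_d(\mathbb R)$, is strongly irreducible, and generates a semigroup that is not relatively compact in $PGL_d(\mathbb R)$, then $\mu$ is non-lattice.

**Corollary.** Under the assumptions of Theorem C(3), locally uniformly in $s\in J$ and uniformly in $|x|=1$,
$$\mathbb P(\log|G_nx|\ge nq)\sim\frac{e^{-snq}\,\mathbb E|G_nx|^s}{s\sigma_s\sqrt{2\pi n}},\qquad \mathbb P(\log\|G_n\|\ge nq)\sim\frac{e^{-snq}\,\mathbb E\|G_n\|^s}{s\sigma_s\sqrt{2\pi n}},$$
$$\mathbb P(\log\rho(G_n)\ge nq)\sim\frac{e^{-n\Lambda^*(q)}}{s\sigma_s\sqrt{2\pi n}} .$$

For $N(A)=|Ax|$, the limit in Theorem B(2) is $\bar r_s(x)$. So we recover (1.1) without the moment condition on $\iota(g_1)$. The non-lattice condition holds in the invertible setting of [12], for $d\ge2$, by Theorem C(3). For the nonnegative setting see §7.

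**Without proximality the prefactor need not converge.** Take $g_i=h_i\otimes R$ on $\mathbb R^2\otimes\mathbb R^2$. Let the law of $h_i$ have finite support generating a Zariski dense subgroup of $SL_2(\mathbb R)$, and let $R$ be a non-orthogonal conjugate of an irrational rotation. The Zariski closure is conjugate to the connected irreducible group $SL_2(\mathbb R)\otimes SO(2)$, so the Corollary applies. For $x=x_1\otimes x_2$ the prefactor is $\bar r_s(x_1)|R^nx_2|^s+o(1)$, with $\bar r_s$ taken for the $h_i$. It oscillates, so (1.1) must be replaced by (1.3).

We do not treat $s\le0$, lattice laws, or ties between dominant blocks outside (H$_s$). At such a tie $\Lambda$ can fail to be differentiable, already for diagonal matrices.

**Method.** We use spectral theory only on the $r$-th exterior power and only at small frequencies. This gives a coarse local theorem and a tail bound of the correct order. Because $s>0$, that bound makes the rescaled laws of $G_n$ relatively compact. We identify their limits by a maximum principle of Choquet–Deny type and by almost periodicity. The passage to the exterior power is classical [2].

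**Conventions.** Fix $s_0\in J$, and let $s$ range over a small compact neighbourhood of $s_0$. Constants $c,C>0$ do not depend on $n$ or $s$. Limits involving $(n,u,s)$ are taken as $n\to\infty$ and $s\to s_0$, uniformly in $u$. By compactness of $K$ this suffices. For fixed $k$ the variables $\|G_k\|^s$ have a common integrable bound. We assume (QM) in §§2–4, and that $\mu$ is non-lattice in §§3–4.

## 2. The semigroup $T$

By compactness, there is a finite set $\Sigma\subset S_0\cup\dots\cup S_{k_0}$ such that for $A,B\in T$
$$\max_{w\in\Sigma}\|AwB\|\ge c\|A\|\|B\|,\qquad \sum_{k=0}^{k_0}\mathbb E\|AG_kB\|^s\ge c\|A\|^s\|B\|^s .\tag{2.1}$$
The second inequality follows from the first, because $G_k$ lies in any neighbourhood of a point of $S_k$ with positive probability. If $\mu$ is irreducible, we may take $A,B\in M$.

The first lemma is Feng's quasi-multiplicativity argument [4].

**Lemma 1.** The function $\kappa$ is positive and continuous on $J$, and
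$$\kappa(s)^n\le\mathbb E\|G_n\|^s\le C\kappa(s)^n,\qquad \mathbb E\|G_nB\|^s\ge c\kappa(s)^n\|B\|^s\quad(B\in T).$$
If $\mu$ is irreducible, the last bound holds for all $B\in M$.

*Proof.* Let $Z_n=\mathbb E\|G_n\|^s$. By (2.1),
$$cZ_n\|B\|^s\le\sum_{k\le k_0}\mathbb E\|G_{n+k}B\|^s\le C\,\mathbb E\|G_nB\|^s.$$
Hence $cZ_nZ_m\le Z_{n+m}\le Z_nZ_m$, which gives $cZ_n\le\kappa^n\le Z_n$. Since $Z_1>0$, the convex function $\Lambda$ is finite on $J$, hence continuous. ∎

Write $\hat A=\wedge^rA$, and let $T_r$ be the set of elements of $T$ of rank $r$. By compactness,
$$\|\hat A\|\asymp\|A\|^r\qquad(A\in T).\tag{2.2}$$
Fix $\alpha\in(0,1]$ with $2r\alpha<s$ for all $s$ under consideration, and put
$$W_s(A)=\|A\|^{s-(r+1)\alpha}\|\wedge^{r+1}A\|^\alpha\le\|A\|^s .$$
This function is continuous and submultiplicative. Its zero set in $T$ is $T_r\cup\{0\}$.

**Lemma 2.** For each $s$, $\kappa(s)^{-n}\mathbb EW_s(G_n)\to0$ exponentially fast.

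*Proof.* We may assume $r<d$. By submultiplicativity, it suffices to rule out that $\mathbb EW_s(G_n)\ge\kappa^n$ for all $n\ge1$. Suppose this holds.

Fix $\varepsilon\in(0,1)$. The open cone $O=\{W_s<\varepsilon\|\cdot\|^s\}$ contains $T_r$, so it meets some $S_m$ with $m\ge1$. Thus
$$p:=\kappa^{-m}\mathbb E[\|G_m\|^s;\,G_m\in O]>0.$$
Put $b=m+k_0$, $n=lb$, and
$$\xi_j=\mathbf 1\{g_{j+m}\cdots g_{j+1}\in O\},\qquad X_i=\sum_{k=0}^{k_0}\xi_{ib+k}\quad(0\le i<l).$$
Apply Lemma 1 to the factors after time $ib+k+m$, and then use (2.1). This gives
$$\mathbb E[X_i\|G_n\|^s\mid g_1,\dots,g_{ib}]\ge c\,p\,\kappa^{n-ib}\|G_{ib}\|^s .$$
So under $\mathbb Q=Z_n^{-1}\|G_n\|^s\,\mathbb P$, the conditional mean of $X_i$ given $g_1,\dots,g_{ib}$ is at least $c_1p$. The constant $c_1$ does not depend on $\varepsilon$ or $m$.

Chebyshev's inequality for bounded martingale differences gives $\mathbb Q(\sum_i X_i<c_1pl/2)\to0$ as $l\to\infty$. Since $W_s\le\|\cdot\|^s$ and $Z_n\le C\kappa^n$, our supposition yields
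$$\kappa^{-n}\,\mathbb E\Big[W_s(G_n)\sum_iX_i\Big]\ge(1-o(1))\,c_1pl/2 .$$
On the other hand, submultiplicativity gives $\kappa^{-n}\mathbb E[W_s(G_n)\xi_j]\le C\varepsilon p$, with $C$ independent of $\varepsilon$ and $m$. Hence $c_1/2\le(k_0+1)C\varepsilon$, which is false for small $\varepsilon$. ∎

**Lemma 3.** Let $R:T\to[0,\infty)$ be continuous, homogeneous of degree $s_0$, and zero on $T_r$. If $R(I)\le\kappa(s_0)^{-k}\mathbb ER(G_k)$ for all $k$, then $R(I)=0$.

*Proof.* By compactness, $R\le\varepsilon\|\cdot\|^{s_0}+C_\varepsilon W_{s_0}$ on $T$ for every $\varepsilon>0$. Lemmas 1 and 2 give $R(I)\le C\varepsilon$. ∎

**Lemma 4.** $D$ is a closed group. For $y\in D$, $l\ge1$ and $\varepsilon>0$, there are $k$ and nonzero $b_0,\dots,b_l\in S_k$ with $\|b_j-e^{jy}b_0\|\le\varepsilon\|b_0\|$.

*Proof.* Clearly $D$ is closed and symmetric and contains $0$. Write $\approx$ for equality up to an arbitrarily small relative error.

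Suppose $a\approx e^yb$ in $S_n$ and $a'\approx e^{y'}b'$ in $S_{n'}$. Choose $w\in\Sigma$ with $\|bwb'\|\ge c\|b\|\|b'\|$. Then $awa'\approx e^{y+y'}bwb'$, so $D$ is a group.

The second assertion follows by induction on $l$. Given $b_0,\dots,b_l$ and $a\approx e^yb$, choose $w\in\Sigma$ with $\|b_0wb\|\ge c\|b_0\|\|b\|$, and take $b_0wb,\dots,b_lwb,\ b_lwa$. ∎

**Two minimal sets.** For $B\in T_r$ let $x(B)=\operatorname{Im}\hat B\in\mathbb P(\wedge^r\mathbb R^d)$. The set $L=x(T_r)$ is compact. For $A\in T$, we have $\hat Ax(B)=0$ exactly when $AB=0$; otherwise $\hat Ax(B)=x(AB)$.

Given $B,B'\in T_r$, (QM) provides $a\in\Gamma$ with $BaB'\ne0$, and then $\operatorname{Im}(BaB')=\operatorname{Im}B$. Approximating $B$ by elements of $\mathbb R_{>0}\Gamma$ shows that $L$ is *minimal*. That is, no proper nonempty closed subset is stable under all the moves $x\mapsto\hat gx$ with $g\in S_1$ and $\hat gx\neq0$.

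By compactness and Zorn's lemma, choose a minimal nonempty $Y\subset T_r$ such that $Y\cup\{0\}$ is a closed cone stable under left multiplication by $T$. Taking $B'\in Y$ above shows that each $B\in T_r$ has the same image as an element of $Y$. Hence
$$\text{every }B\in T_r\text{ can be written }B=B''A\text{ with }B''\in Y,\ A\in M.\tag{2.3}$$

## 3. A coarse local theorem

Represent points of $L$ by unit vectors, and use the distance $|x\wedge x'|$. Define
$$P_z\varphi(x)=\mathbb E\big[|\hat g_1x|^{z/r}\varphi(\hat g_1x)\big],$$
where the integrand is $0$ if $\hat g_1x=0$. By Lemma 1 and (2.2), $P_s^n1\asymp\kappa(s)^n$. Let $[\varphi]_\alpha$ be the Hölder seminorm. For $s=\operatorname{Re}z$ we have
$$[P_z^n\varphi]_\alpha\le C_z\,\mathbb E\|G_n\|^s\,\|\varphi\|_\infty+\mathbb EW_s(G_n)\,[\varphi]_\alpha ,\tag{3.1}$$
with $C_z$ locally bounded.

To prove this we argue as in [9]. Suppose $|\hat Ax|\ge|\hat Ax'|$. The function $t^{z/r}$ is $\alpha$-Hölder on $[0,1]$, so
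$$\big||\hat Ax|^{z/r}-|\hat Ax'|^{z/r}\big|\le C_z\|A\|^s|x\wedge x'|^\alpha.$$
If $\hat Ax'\ne0$, then also
$$|\hat Ax'|^{s/r}|\varphi(\hat Ax)-\varphi(\hat Ax')|\le[\varphi]_\alpha\|\hat A\|^{s/r-2\alpha}\|\wedge^2\hat A\|^\alpha|x\wedge x'|^\alpha .$$
Finally $\|\wedge^2\hat A\|=\|\wedge^{r-1}A\|\,\|\wedge^{r+1}A\|$, and (3.1) follows.

**The spectrum.** By (3.1), $P_s/\kappa(s)$ is power bounded on $C^\alpha(L)$. By Lemma 2, some power of it satisfies $\|P\varphi\|_\alpha\le\frac12\|\varphi\|_\alpha+C\|\varphi\|_\infty$. The inclusion $C^\alpha(L)\subset C(L)$ is compact, so the Ionescu-Tulcea–Marinescu–Hennion theorem [10] applies. It shows that the essential spectral radius of $P_s$ is less than $\kappa(s)$. The Cesàro averages of $\kappa^{-n}P_s^n1$ therefore converge to an eigenfunction $h_s\asymp1$.

Suppose $P_s\varphi=\omega\kappa(s)\varphi$ with $|\omega|=1$ and $0\ne\varphi\in C(L)$. Put $\phi=\varphi/h_s$. Then $\omega\phi(x)$ is an average of the values $\phi(\hat gx)$. So the set where $|\phi|$ is maximal is stable, and by minimality it equals $L$. The equality case of the triangle inequality, together with continuity, gives
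$$\phi(\hat gx)=\omega\phi(x)\qquad(x\in L,\ g\in S_1,\ \hat gx\ne0).\tag{3.2}$$
If $\omega=1$, minimality makes $\phi$ constant. Products and quotients of nonzero solutions of (3.2) are again solutions. Hence the peripheral spectrum is $\kappa(s)\Omega$ for a finite group $\Omega$, and it consists of simple eigenvalues. The spectral projection at $\kappa(s)$ is $\varphi\mapsto\nu_s(\varphi)h_s$, where $\nu_s$ is a probability measure with $\nu_sP_s=\kappa(s)\nu_s$ and $\nu_s(h_s)=1$.

The map $z\mapsto P_z$ is locally bounded in operator norm, and each $P_z\varphi(x)$ is holomorphic. By Cauchy's formula, $P_z$ is holomorphic in operator norm. Analytic perturbation theory extends $\kappa(z)$ and $h_z$ holomorphically near $s_0$. The extension agrees with $\kappa$ on the real axis, because $\kappa(s)$ is a continuously varying eigenvalue.

By (3.2), $P_z(\phi\varphi)=\omega\phi P_z\varphi$. So the other perturbed peripheral eigenvalues are $\omega\kappa(z)$, and $\|P_z^n\|\le C|\kappa(z)|^n$ near $s_0$. Writing $h_s=h_{s+it}+O(|t|)$ in $C^\alpha(L)$, we obtain for small $t$, uniformly in $n$,
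$$P_{s+it}^nh_s=\kappa(s+it)^n\big(h_s+O(|t|)\big).\tag{3.3}$$

**The variance is positive.** Put
$$p_z(x,g)=\frac{|\hat gx|^{z/r}h_z(\hat gx)}{\kappa(z)h_z(x)},\qquad\text{so that }\ \mathbb Ep_z(x,g_1)=1.$$
Let $\pi$ be a stationary probability for the Feller kernel on $L$ defined by $p_s$. By minimality it has full support. Differentiate the last identity twice at $z=s$ and integrate against $\pi$. The terms containing $\partial_s^2\log h_s$ cancel by stationarity, leaving
$$\Lambda''(s)=\int\mathbb E\Big[p_s(x,g_1)\big(\tfrac1r\log|\hat g_1x|-q+v(\hat g_1x)-v(x)\big)^2\Big]\pi(dx),\qquad v=\partial_s\log h_s .$$
Suppose this vanishes. Telescoping gives $|\hat ax|^{1/r}\asymp e^{nq}$ whenever $a\in S_n$, $x\in L$ and $\hat ax\ne0$. By (2.1) and (2.2), $\max_{x\in L}|\hat ax|^{1/r}\asymp\|a\|$. So every nonzero element of $S_n$ has norm $\asymp e^{nq}$, and $D$ is bounded. This is a contradiction, so $\sigma_s>0$.

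**Fourier inversion.** Choose $\delta>0$ so that (3.3) holds and $|\kappa(s+it)|\le\kappa(s)e^{-ct^2}$ for $|t|\le\delta$. Fix a Schwartz function
$$\psi(y)=\frac1{2\pi}\int_{-\delta}^\delta e^{ity}\psi_0(t)\,dt\ \ge0,\qquad \psi(0)>0,\qquad\int\psi=1.$$
For $B\in T_r$ put
$$\ell(B)=\tfrac1r\log\|\hat B\|,\qquad \tilde h_s(B)=e^{s\ell(B)}h_s(x(B)),$$
and set $\tilde h_s(0)=0$. Then $\tilde h_s\asymp\|\cdot\|^s$ on $T_r$, and $\mathbb E\tilde h_s(G_nB)=\kappa(s)^n\tilde h_s(B)$.

If $\ell(B)=0$, then, uniformly in $u$ and $s$,
$$\sigma_s\sqrt{2\pi n}\,\kappa(s)^{-n}\,\mathbb E\big[\tilde h_s(G_nB)\psi(\ell(G_nB)-u)\big]=\Xi_{n,s}(u)\tilde h_s(B)+o(1).\tag{3.4}$$
Indeed, the left side equals
$$\sigma_s\sqrt{\frac n{2\pi}}\int_{-\delta}^\delta\psi_0(t)e^{-itu}\kappa(s)^{-n}P_{s+it}^nh_s(x(B))\,dt.$$
Insert (3.3), substitute $t=\tau/\sqrt n$, and use dominated convergence.

Since $\psi$ is bounded below near $0$, (3.4) gives
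$$\mathbb P(\ell(G_nB)\in[u,u+1])\le C\kappa(s)^ne^{-su}n^{-1/2}.$$
Sum over consecutive intervals, and use $\|G_n\|\le C\max_{w\in\Sigma}\|G_nwB\|$. This yields the tail bound
$$\mathbb P(\|G_n\|\ge\lambda)\le C\kappa(s)^n\lambda^{-s}n^{-1/2}\qquad(\lambda>0,\ n\ge1).\tag{3.5}$$

## 4. Proof of (1.2) under (QM)

Let $m_{n,u,s}(F)$ and $m'_{n,u,s}(F)$ be the two terms in (1.2), viewed as measures on $M\setminus\{0\}$. Both families have the following properties, which we state for $m$.

**(a)** $m_{n,u,s}(\|\cdot\|\ge\lambda)\le C\lambda^{-s}$. This is (3.5) for $m$, and follows from Lemma 1 for $m'$.

**(b)** For $F\in\mathcal F$, $|m_{n,u,s}(F(A\,\cdot\,B))|\le C_F\|A\|^s\|B\|^s$. The functions $B\mapsto m_{n,u,s}(F(\cdot\,B))$ are equicontinuous on bounded sets. Both statements follow from (a). For the second, discard $\{\|\cdot\|\ge\lambda\}$ and use the uniform continuity of $F$ on bounded sets.

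**(c)** For fixed $k$,
$$m_{n,u,s}(F)=\kappa(s)^{-k}\,\mathbb E\,m_{n-k,u,s}(F(\cdot\,G_k))+o(1),$$
and the same holds with $F(G_k\,\cdot)$.

**(d)** For fixed $v$, $m_{n,u,s}(F(e^v\cdot))=e^{sv}m_{n,u-v,s}(F)+o(1)$.

For $m'$, properties (c) and (d) use that $\Xi_{n,s}(u)-\Xi_{n-k,s}(u-v)\to0$. In the rest of this section, $\tilde h=\tilde h_{s_0}$ and $\kappa=\kappa(s_0)$.

### Step 1. Invariance under dilations

Fix a real $F\in\mathcal F$ and $y\in\mathbb R$. For $B\in T_r$ put $\Psi_{n,u,s}(B)=m_{n,u,s}(F(\cdot\,B))/\tilde h(B)$. We claim that
$$\Psi_{n,u,s}(e^yB)-\Psi_{n,u,s}(B)\to0.\tag{4.1}$$
Let $\beta$ be the upper limit of the supremum of this difference over all $u$ and all $B\in T_r$ of norm one. By (d), and because $F$ can be replaced by $-F$, it suffices to show $\beta\le0$.

Choose $(n_i,u_i,s_i)$ and $B_i\to B_0$ realising $\beta$. By (b) and a diagonal argument, we may assume that for every $k\ge0$ the functions $\Psi_{n_i-k,u_i,s_i}$ converge locally uniformly on $T_r$ to a function $\Psi_k$. By (b) and (d):

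* $|\Psi_k|\le C$;
* $\Psi_k(B')-\Psi_k(B)\to0$ as $\|B'-B\|/\|B\|\to0$, uniformly in $k$ and $B$;
* $\Delta_k(B):=\Psi_k(e^yB)-\Psi_k(B)\le\beta$ on $T_r$, and $\Delta_0(B_0)=\beta$.

By (c) and dominated convergence,
$$\Delta_0(B_0)=\mathbb E\Big[\frac{\tilde h(G_kB_0)}{\kappa^k\tilde h(B_0)}\,\Delta_k(G_kB_0)\Big].$$
The weight has mean one. Hence $\Delta_k(aB_0)=\beta$ for every $a\in S_k$ with $aB_0\ne0$.

Fix $l$. Since $y\in D$, we can take $b_0,\dots,b_l$ from Lemma 4. Choose $w\in\Sigma$ with $\|b_0wB_0\|\ge c\|b_0\|$. The products $b_jw$ lie in a common $S_k$, and $A_j=b_jwB_0$ satisfies $\|A_j-e^{jy}A_0\|\le C\varepsilon\|A_0\|$. For $\varepsilon$ small we get $\Delta_k(e^{jy}A_0)\ge\beta-1/l$ for all $j<l$. Summing over $j$,
$$l\beta-1\le\Psi_k(e^{ly}A_0)-\Psi_k(A_0)\le2C.$$
As $l$ is arbitrary, $\beta\le0$. This proves (4.1).

### Step 2. Starting points in $Y$

Fix $B\in Y$ with $\ell(B)=0$. We claim that
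$$(m_{n,u,s}-m'_{n,u,s})(F(\cdot\,B))\to0\qquad(F\in\mathcal F).\tag{4.2}$$
Take any sequence $(n_i,u_i,s_i)$ with $n_i\to\infty$ and $s_i\to s_0$. Let $\eta_{i,k}$ and $\eta'_{i,k}$ be the images of $m_{n_i-k,u_i,s_i}$ and $m'_{n_i-k,u_i,s_i}$ under $A\mapsto AB$, restricted to $Y$. By (a), we may assume that for each $k$ they converge against all of $\mathcal F$ to measures $\eta_k,\eta'_k$. We may also assume $\Xi_{n_i,s_i}(u_i)\to\Xi$. We must show $\eta_0=\eta_0'$.

Step 1 gives $\eta_k(F(e^y\cdot))=e^{s_0y}\eta_k(F)$. The same identity holds for $\eta'_k$ by the definition of $F_s$. Write $Y=\mathbb R\times X$, where $X=Y\cap\{\ell=0\}$ is compact. By uniqueness of Haar measure,
$$\eta_k=e^{-s_0y}dy\otimes\theta_k,\qquad\eta'_k=e^{-s_0y}dy\otimes\theta'_k .$$
By (a), the masses of $\theta_k$ and $\theta'_k$ are bounded in $k$.

Identify $C(X)$ with the continuous $s_0$-homogeneous complex functions on $Y\cup\{0\}$, and put $Uf(A)=\kappa^{-1}\mathbb Ef(g_1A)$. Every $f\in C(X)$ is the restriction of $F_{s_0}$ for some $F\in\mathcal F$, and then $\eta_k(F)=\theta_k(f)$. So the second form of (c) gives
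$$\theta_0(f)=\theta_k(U^kf),\qquad\theta'_0(f)=\theta'_k(U^kf).\tag{4.3}$$

By homogeneity, $|f(aA)-f(aA')|\le\|a\|^{s_0}\varpi(\|A-A'\|)$ for $a\in T$ and $A,A'\in X$. Here $\varpi$ is a modulus of continuity of $f$ on a fixed bounded set. By Lemma 1 and the Arzelà–Ascoli theorem, every orbit of $U$ is relatively compact.

For an operator with relatively compact orbits, the Jacobs–de Leeuw–Glicksberg theorem [15, Chapter 16] splits the space as
$$\{f:\|U^kf\|\to0\}\ \oplus\ \overline{\operatorname{span}}\{f:Uf=\omega f\text{ for some }|\omega|=1\}.$$
By (4.3), both $\theta_0$ and $\theta'_0$ vanish on the first summand. It remains to compare them on eigenfunctions.

First take $f=\tilde h$. The measures $\chi\mapsto\eta_{i,0}(\tilde h_{s_i}\cdot\chi\circ\ell)$ on $\mathbb R$ converge vaguely to $\theta_0(\tilde h)\,dy$. By (a), their masses on unit intervals are uniformly bounded. We may therefore test them against $\psi$, and (3.4) gives $\theta_0(\tilde h)=\Xi\,\tilde h(B)$. The corresponding measures for $\eta'_{i,0}$ are exactly $\Xi_{n_i,s_i}(u_i)\tilde h_{s_i}(B)\,dy$. So $\theta'_0(\tilde h)=\theta_0(\tilde h)$.

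Now let $Uf=\omega f$ with $|\omega|=1$, and put $\phi=f/\tilde h$. The proof of (3.2), using the minimality of $Y$, gives $\phi(gA)=\omega\phi(A)$ whenever $A\in Y$, $g\in S_1$ and $gA\neq0$. Also $\phi$ is invariant under dilations. Hence both $\eta_{i,0}$ and $\eta'_{i,0}$ are carried by $\{\phi=\omega^{n_i}\phi(B)\}$. If $\zeta$ is a limit point of $\omega^{n_i}\phi(B)$, then
$$\theta_0(f)=\zeta\,\theta_0(\tilde h)=\zeta\,\theta'_0(\tilde h)=\theta'_0(f).$$
Thus $\theta_0=\theta'_0$, which proves (4.2).

### Step 3. Starting from the identity

For $B\in T$ let
$$R(B)=\limsup_{n\to\infty,\ s\to s_0}\ \sup_u\big|(m_{n,u,s}-m'_{n,u,s})(F(\cdot\,B))\big|.$$
This function is continuous by (b), and $s_0$-homogeneous by (d). It vanishes on $T_r$: write $B=B''A$ as in (2.3), with $\ell(B'')=0$, and apply (4.2) to $F(\cdot\,A)\in\mathcal F$. By (c) and Fatou's lemma, $R(I)\le\kappa^{-k}\mathbb ER(G_k)$. Lemma 3 gives $R(I)=0$, which is (1.2). ∎

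## 5. Proof of Theorem A

**Part 1.** Assume (H$_{s_0}$), and for now let $\kappa$ refer to $V_1/V_0$. Let $\pi_1,\pi_2,\pi_3$ be the orthogonal projections onto $V_0$, $V_1\cap V_0^\perp$ and $V_1^\perp$. Since $\pi_ig\pi_j=0$ for $i>j$,
$$G_n=\sum_{j+k\le n+1}X_{jk},\qquad X_{jk}=\pi_{i_n}g_n\pi_{i_{n-1}}\cdots\pi_{i_1}g_1\pi_{i_0},$$
where $(i_0,\dots,i_n)$ consists of $k$ threes, then twos, then $j$ ones.

By continuity and submultiplicativity, there is $\vartheta<1$ such that, for $s$ near $s_0$, products of length $l$ in either outer block have $s$-th moment at most $C(\vartheta\kappa(s))^l$. The matrix $X_{jk}$ is a product of independent factors. These are the three block products, of lengths $(j-1)_+$, $(n-j-k)_+$ and $(k-1)_+$, and at most two transition factors.

Apply Lemma 1 and (3.5) to the middle block, conditionally on the other factors. We get
$$\mathbb E\|X_{jk}\|^s+\sqrt n\,\sup_{\lambda>0}\lambda^s\,\mathbb P(\|X_{jk}\|\ge\lambda)\le C(1+j+k)^{1/2}\vartheta^{j+k}\kappa(s)^n .$$
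Choose weights $w_{jk}=c(1+j+k)^{-3}$ with sum one. Every partial sum of the $X_{jk}$ has norm at most the maximum of $\|X_{jk}\|/w_{jk}$ over its terms. It follows that $G_n$ satisfies (3.5) and $\mathbb E\|G_n\|^s\le C\kappa(s)^n$. Since also $\|G_n\|\ge\|\pi_2G_n\pi_2\|$, the function $\kappa$ is that of $\mu$ near $s_0$. This proves the first assertions of the theorem.

For $n\ge2l$ put
$$G_n^{(l)}=\sum_{j,k\le l}X_{jk}=(g_n\cdots g_{n-l+1})\,(\pi_2g_{n-l}\cdots g_{l+1}\pi_2)\,G_l .$$
The same estimate gives, with $\varepsilon_l\to0$ as $l\to\infty$,
$$\mathbb E\|G_n-G_n^{(l)}\|^s+\sqrt n\,\sup_{\lambda>0}\lambda^s\,\mathbb P(\|G_n-G_n^{(l)}\|\ge\lambda)\le\varepsilon_l\kappa(s)^n.\tag{5.1}$$
Condition on the two outer factors $A,B$ of $G_n^{(l)}$, and apply §4 to $F(A\cdot B)$. By (b) and dominated convergence, (1.2) holds with $G_n^{(l)}$ in place of $G_n$ in both terms.

It remains to bound the cost of this replacement. In the first term, the events $\|G_n\|\ge\lambda e^u$ and $\|G_n-G_n^{(l)}\|\ge\delta e^u$ contribute $O(\lambda^{-s}+\varepsilon_l\delta^{-s})$. For small $\delta$, the remaining contribution is at most $C$ times the $\delta$-modulus of continuity of $F$ on the ball of radius $\lambda+1$. This uses (3.5) and the vanishing of $F$ near $0$. In the second term, use (5.1) and
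$$|F_s(A)-F_s(A')|\le\varepsilon\|A\|^s+C_\varepsilon\|A-A'\|^s.$$
Let $l\to\infty$, then $\delta,\varepsilon\to0$, and then $\lambda\to\infty$. This proves (1.2).

**Part 2.** Choose continuous functions $\chi_\pm$ with
$$\mathbf 1_{[1+\varepsilon,\infty)}\le\chi_-\le\mathbf 1_{[1,\infty)}\le\chi_+\le\mathbf 1_{[1-\varepsilon,\infty)}.$$
Then $F=\chi_\pm\circ N$ lies in $\mathcal F$, and
$$(1+\varepsilon)^{-s}N^s/s\le F_s\le(1-\varepsilon)^{-s}N^s/s.$$
Apply (1.2) with $u=nq$ and let $\varepsilon\to0$. This gives (1.3).

For a compact family of gauges, take a finite $\varepsilon$-net. Each member lies between the two gauges $(N\pm\varepsilon\|\cdot\|)_+$ for some $N$ in the net. Since $\mathbb E\|G_n\|^s\le C\kappa(s)^n$, the prefactors of these two gauges differ by a quantity that tends to $0$ with $\varepsilon$, uniformly. ∎

## 6. Proof of Theorem B

**The group $\Omega$ is trivial.** Let $\phi\neq0$ satisfy (3.2) with $\omega\in\Omega$, and fix $B\in T_r$. Write $B=\lim\lambda_ia_i$ with $a_i\in S_{n_i}$ and $\omega^{n_i}\to\omega'$. Then $\phi(x(B))=\omega'\phi(x)$ whenever $\hat Bx\ne0$. So $\phi$ has a single value $c_0$ on the nonempty set $\{x\in L:\hat Bx\ne0\}$.

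In the primitive case, take $B$ to be a strictly positive Perron projection. That set is then all of $L$, so $\omega=1$.

In the strongly irreducible case, suppose $\omega\ne1$. Let $E_c$ be the span of the images of those $A\in T_r$ with $\phi(x(A))=c$. Then $gE_c\subset E_{\omega c}$ for $g\in S_1$, and $E_c\subset\ker B$ for $c\ne c_0$. By (QM), some $g\in S_1$ has $Bg\ne0$, and then $0\ne E_{c_0}\subset\ker(Bg)$. So $\bigcup_jE_{\omega^jc_0}$ is a nonzero invariant finite union of proper subspaces. This is a contradiction.

Consequently, if $\varphi_s\to\varphi$ in $C(L)$, then
$$\kappa(s)^{-n}P_s^n\varphi_s\to\nu(\varphi)h,\qquad \nu=\nu_{s_0},\quad h=h_{s_0}.\tag{6.1}$$
For a fixed Hölder function this is the spectral gap. The general case follows by density, since $P_s^n1\le C\kappa(s)^n$.

**A criterion.** Let $\Theta$ be continuous and $s_0$-homogeneous on $T$. Suppose that $\mathbb E\Theta(G_k)=\kappa(s_0)^k\Theta(I)$ for all $k$, and that
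$$\kappa(s)^{-n}\mathbb EN(G_nB)^s\to\Theta(B)\qquad(B\in T_r).$$
As in Step 3, Lemma 3 applies to $R(B)=\limsup|\kappa(s)^{-n}\mathbb EN(G_nB)^s-\Theta(B)|$. Hence $C_n(N,s)\to\Theta(I)$ as $n\to\infty$ and $s\to s_0$. Convergence in this sense at every $s_0$ implies locally uniform convergence.

**Part 1.** By (2.2) and Gelfand's formula, $\rho(A)^r=\rho(\hat A)$ on $T$. For $B\in T_r$ write $\hat B=vw^{\mathsf T}$ with $|v|=1$. Then $\rho(G_nB)^r=|\langle w,\hat G_nv\rangle|$. By (6.1),
$$\kappa(s)^{-n}\mathbb E\rho(G_nB)^s\to h(v)\,\nu\big(|\langle w,\cdot\rangle|^{s_0/r}\big)=\Theta(B),$$
where
$$\Theta(A)=\int|\hat Ax|^{s_0/r}h(\hat Ax)\,\nu(dx).$$
Moreover $\mathbb E\Theta(G_k)=\nu(P_{s_0}^kh)=\kappa(s_0)^k$ and $\Theta(I)=1$. The criterion applies.

**Part 2.** The transposed law also satisfies (QM) and has $r=1$. Let $\nu^*$ be its eigenmeasure at $s_0$. The function $v\mapsto\int|\langle v,w\rangle|^{s_0}\nu^*(dw)$ is a continuous $\kappa(s_0)$-eigenfunction of $P_{s_0}$. By (QM) it is not identically zero on $L$. So it equals $Zh$, where $Z>0$ is the denominator in the theorem. Put
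$$\Theta(A)=Z^{-1}\iint N(vw^{\mathsf T}A)^{s_0}\,\nu(dv)\,\nu^*(dw).$$
The eigenmeasure equation for $\nu^*$ gives $\mathbb E\Theta(G_k)=\kappa(s_0)^k\Theta(I)$. For $B=v_0w_0^{\mathsf T}\in T_1$ with $|v_0|=1$,
$$\Theta(B)=h(v_0)\int N(vw_0^{\mathsf T})^{s_0}\nu(dv).$$
By (6.1), this is the limit of $\kappa(s)^{-n}\mathbb EN(G_nB)^s$. The criterion applies again. ∎

## 7. Proof of Theorem C

**Part 1.** By Lemma 1, the measures $\kappa^{-n}\mathbb E[\|G_n\|^s\delta_{G_n/\|G_n\|}]$ converge along a subsequence to a nonzero measure. Let $B$ lie in its support, and let $y\in\mathbb R$. Apply (1.2) with $u=nq$ to nonnegative bump functions at $B$ and at $e^yB$. For large $n$ in the subsequence, $e^{-nq}S_n$ meets any prescribed neighbourhoods of both points. So $y\in D$.

The same argument applies to the conclusion of [12, Theorem 2.2] for nonnegative matrices. Take the starting vector in the image of some $B\in T_1$. That conclusion gives $a,b\in S_n$ with $aB\approx e^ybB\neq0$, and approximating $B$ by $\mathbb R_{>0}\Gamma$ shows $y\in D$. So our non-lattice condition holds whenever their conclusion does.

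**Part 2.** The group property is Lemma 4. The dominant spectral projections of $a$ and $b$ are limits of normalised even powers, so they lie in $T$. Joining them by (QM) gives $0\ne X\in T$ with $a^2X=\rho(a)^2X$ and $Xb^2=\rho(b)^2X$. Approximate $X$ by $\lambda w$ with $w\in\Gamma$. The products $a^2w$ and $wb^2$ have the same length, and $a^2w\approx(\rho(a)/\rho(b))^2\,wb^2$.

**Part 3.** Related density theorems are due to Benoist [1], Guivarc'h–Urban [8] and Guivarc'h–Raugi [7]. We give a direct proof, using their idea of comparing products through cross-ratios. The hypothesis on $PGL_d(\mathbb R)$ says that $r<d$. Suppose $D\ne\mathbb R$.

*(i) A compact group.* By (QM), some $A\in T_r$ is invertible on its image: take $A=Ba$ with $B\in T_r$ and $BaB\neq0$. Choose an invertible $\gamma\in\mathbb R_{>0}\Gamma$ close to $A$. Then $r$ eigenvalues of $\gamma$ strictly dominate the others in modulus. By (2.2) and Gelfand's formula they have equal moduli, which we normalise to $1$.

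Let $\mathsf e$ be the real spectral projection for these eigenvalues, and let $E=\operatorname{Im}\mathsf e$. The matrix $\hat\gamma$ has a simple dominant eigenvalue $\pm1$. By (2.2), the positive powers of $\gamma$ are therefore bounded. As $|\det(\gamma|_E)|=1$, a subsequence of them tends to $\mathsf e$. Thus $\mathsf e\in T$.

Write $[A]=\mathsf eA\mathsf e$, viewed as an endomorphism of $E$. By minimality of $r$, the set $\mathcal G=\mathsf eT\mathsf e\setminus\{0\}$ is a subsemigroup of $GL(E)$. By (2.2), its subset $\mathcal K=\{|\det|=1\}$ is compact, and so it is a group. Hence $\mathcal G=\mathbb R_{>0}\times\mathcal K$.

*(ii) A character.* Let $\mathcal T$ be the closure of
$$\{(\lambda a,\lambda b):\lambda>0,\ n\ge0,\ a,b\in S_n\}.$$
It is a symmetric semigroup, and it contains $(A,A)$ and $(AB,BA)$ for all $A,B\in T$. It follows that $\mathcal N=\{A\in\mathcal G:(A,\mathsf e)\in\mathcal T\}$ is a closed normal subgroup of $\mathcal G$. Since $D\neq\mathbb R$, it omits some positive scalar.

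By the Gelfand–Raikov theorem, some irreducible unitary representation of $\mathcal G/\mathcal N$ is nontrivial on that scalar. Scalars are central and $\mathcal K$ is compact, so this representation is finite-dimensional. Its determinant is a character
$$\xi(\lambda k)=\lambda^{it}\chi(k),\qquad t\ne0,\qquad \xi|_{\mathcal N}=1.$$

By Stone–Weierstrass, there is a homogeneous complex polynomial $p_0$ on $\operatorname{End}(E)$, of some degree $m$, with $\int_{\mathcal K}p_0\bar\chi\,dk=1$. Put $p(A)=\int_{\mathcal K}p_0(kA)\bar\chi(k)\,dk$. On $\mathcal G$ we have
$$\xi=p\,|\det|^\beta,\qquad\beta=(it-m)/r\notin\mathbb R .$$
This formula extends $\xi$ real-analytically to $GL(E)$.

*(iii) A multiplicative determinant.* We claim that
$$\det[ab]=\det[a]\det[b]\qquad(a,b\in T,\ [a]\ne0,\ [b]\ne0).\tag{7.1}$$
Let $1=\varrho_0>\varrho_1>\cdots>0$ be the distinct moduli of the eigenvalues of $\gamma$. Let $\mathsf e_0=\mathsf e,\mathsf e_1,\dots$ be the corresponding real spectral projections. Define
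$$C_n(\tau)=I_E+\sum_{j\ge1}\varrho_j^\tau X_j(n),\qquad X_j(n)=\big([a][\gamma]^n[b]\big)^{-1}\varrho_j^{-n}[a\gamma^n\mathsf e_jb].$$
Let $\mathcal E$ be the algebra of sequences on $n\ge0$ spanned by $n^k\omega^n$ with $|\omega|=1$. The entries of $X_j(n)$ belong to $\mathcal E$ and are $O((1+n)^d)$. A sequence in $\mathcal E$ that tends to zero vanishes identically.

We have $C_n(n)=[a\gamma^n\mathsf eb]^{-1}[a\gamma^nb]$, and $C_n(n)\to I_E$. Since $(b\mathsf e,\mathsf eb)\in\mathcal T$, the pair $([a\gamma^nb],[a\gamma^n\mathsf eb])$ lies in $\mathcal T$. So for large $n$ we have $C_n(n)\in\mathcal N$, and $\xi(C_n(n))=1$.

Expand $\xi$ in its Taylor series at $I_E$ and group terms:
$$\xi(C_n(\tau))-1=\sum_\varrho c_\varrho(n)\varrho^\tau,\qquad c_\varrho\in\mathcal E .$$
Here $\varrho$ runs over the nonempty products of $\varrho_1,\varrho_2,\dots$, which form a sequence decreasing to $0$. The series converges when $(1+n)^d\varrho_1^\tau$ is small. The terms of Taylor degree greater than $k$ then sum to $O\big(((1+n)^d\varrho_1^\tau)^{k+1}\big)$.

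Suppose some $c_\varrho$ is not identically zero, and take the largest such $\varrho$. Choose $k$ with $\varrho_1^k<\varrho$, and set $\tau=n$. We get $0=\varrho^n(c_\varrho(n)+o(1))$, a contradiction. So all $c_\varrho$ vanish. In particular $\xi(C_0(\tau))=1$ for all large real $\tau$.

The functions $f_1(\tau)=\det C_0(\tau)$ and $f_2(\tau)=p(C_0(\tau))$ are entire, and $f_2f_1^\beta=1$ for large real $\tau$. Hence
$$f_2'/f_2=-\beta f_1'/f_1\quad\text{on }\mathbb C.$$
Residues of logarithmic derivatives are integers, and $\beta\notin\mathbb R$. So $f_1$ has no zeros. It has exponential type, so by Hadamard's theorem it is the exponential of an affine function. Since $f_1(\tau)\to1$ as $\tau\to+\infty$, we get $f_1\equiv1$. At $\tau=0$ this is (7.1).

*(iv) The contradiction.* The Zariski closure $G$ of $T\cap GL_d(\mathbb R)$ in $GL_d(\mathbb R)$ is a group. By strong irreducibility, its Zariski identity component $G^0$ acts irreducibly. Put $\delta(a)=\det[a]$. By (7.1), the polynomial
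$$\delta(a)\delta(b)\big(\delta(ab)-\delta(a)\delta(b)\big)$$
vanishes on $G\times G$. Since $G^0\times G^0$ is Zariski irreducible and $\delta(I)=1$, the function $\delta$ is multiplicative on $G^0$.

Give $E$ a $\mathcal K$-invariant inner product. The polynomial condition that $[A]^*[A]$ be scalar holds on $T$, and hence on $G$. So, in the corresponding norm, $\|[A]\|^r=|\delta(A)|$ on $G$.

Choose $j\ge1$ with $\gamma^j\in G^0$. Since $|\delta(\gamma^j)|=1$, the sequence $[a\gamma^{-jk}b]$, $k\ge1$, is bounded for all $a,b\in G^0$. By irreducibility, the linear maps $A\mapsto[aAb]$ have trivial common kernel in $M$. Therefore $\gamma^{-jk}$ is bounded. But $r<d$, so $\gamma$ has an eigenvalue of modulus $\varrho_1<1$. This contradiction proves $D=\mathbb R$. ∎

The Corollary follows from Theorems A(2), B(1) and C(3), together with Lemma 1.
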